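\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Global Attractivity up to the Stability Boundary\\
for a Rational Difference Equation of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the difference equation
\[
x_{n+1}=\frac{p+q\,x_n}{1+x_{n-k}},\quad n=0,1,2,\ldots,\quad x_{-k},\ldots,x_0>0 .
\]
For $k=1$, Merino completed the proof of Ladas' conjecture that the positive equilibrium always attracts every solution. For $k\ge2$ the equilibrium can be unstable, and the question becomes whether local stability implies global attractivity. We prove that it does, up to and including the stability boundary, whenever $pk^2$ exceeds an absolute constant, and also when $k$ is large and $pk^2$ is small. In particular, the exact region of global attractivity is found for every delay when $p$ is large, and for all but finitely many delays when $p\ge0$ is arbitrary and fixed.
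\end{abstract}

\section{Introduction and Statement of Main Theorem}

Let $p\ge0$ and $q>0$, with $q>1$ if $p=0$. The equation
\begin{equation*}\tag{E}
x_{n+1}=\frac{p+q\,x_n}{1+x_{n-k}},\quad n=0,1,2,\ldots,\quad x_{-k},\ldots,x_0>0
\end{equation*}
has exactly one positive equilibrium, $\overline x=\frac12\big(q-1+\sqrt{(q-1)^2+4p}\big)$. When $k=1$, every solution tends to $\overline x$. This is due to Kuruklis and Ladas \cite{KuL} for $p=0$, to Koci\'c and Ladas \cite{KoL} for $q\ge p$, and to Merino \cite{Mer} for $q<p$.

When $k\ge2$, a necessary condition for global attractivity is
\begin{equation*}\tag{S}
\text{all roots of }\ (1+\overline x)X^{k+1}-qX^k+\overline x\ \text{ satisfy }|X|\le1 .
\end{equation*}
This condition is explicit \cite{Kur}. Its boundary is the curve
\[
\overline x=\frac{\sin\theta}{\sin k\theta-\sin\theta},\qquad
q=\frac{\sin(k+1)\theta}{\sin k\theta-\sin\theta},\qquad
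\frac{\pi}{2k+1}\le\theta<\frac{\pi}{k+1}.
\]
The higher order form of Ladas' conjecture is that (S) is also sufficient. Whether local stability implies global stability is a central question of the monographs \cite{KoL,CL}, and the case $p=0$ of (E) is Pielou's population model (see \cite{GJL}). Sufficient conditions for global attractivity with $k\ge2$ are given in \cite{KoL,KLR,JHL}, and those of \cite{TT} apply to Pielou's equation. To our knowledge, no published condition reaches the boundary of (S) for any $k\ge2$. Some caution is warranted, since for Clark's equation with a negative Schwarzian nonlinearity the analogous statement is false \cite{JP}.

\bigskip
\noindent{\bf Main Theorem }
{\it There is an absolute constant $C$ with the following property. Let $k\ge2$, and suppose that
\[
\text{\rm(a)}\quad pk^2\ge C,\qquad\text{or}\qquad \text{\rm(b)}\quad k\ge C\ \text{ and }\ pk^2\le 1/C .
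\]
Then every solution of {\rm(E)} converges to $\overline x$ if and only if {\rm(S)} holds. In that case $\overline x$ is globally asymptotically stable.}
\bigskip

Thus (S) is the exact criterion for global attractivity in each of the following situations:
\begin{itemize}
\item for every delay $k$, if $p\ge C/4$;
\item for each fixed $p\ge0$ and all $q$, with at most finitely many exceptional delays;
\item throughout the range $q<p$ considered in \cite{Mer}, for every $k\ge\sqrt C$ (the case $q\le1$ is elementary, see Lemma \ref{apriori}).
\end{itemize}
We do not settle the parameters outside (a) and (b), and the proof gives no numerical value of $C$. Part (a) needs no computer. Part (b) uses the computer-assisted proof of Wright's conjecture \cite{BCKN,BJ}.

We work with the normalization
\[
x_n=\overline x\,y_n,\quad v_n=y_n-1,\quad m=k+1,\quad
c=\frac1{\overline x},\quad a=\frac q{\overline x},\quad s=a-c,\quad \lambda=\frac am .
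\]
Here $1-s=p/\overline x^{\,2}\ge0$, and (E) becomes
\begin{equation}\label{y}
y_n(c+y_{n-m})=1-s+a\,y_{n-1}.
\end{equation}
Let $B$ be the backward shift and $\nabla=1-B$. Then (\ref{y}) can be written as
\begin{equation}\label{grad}
a\nabla y_n=1-s-y_n(y_{n-m}-s)=-(1-s)v_n-y_nv_{n-m}.
\end{equation}
With $D=aB-c$, $\Lambda=1+B^m-D$ and $z=B^mv$, it also takes the forms
\begin{equation}\label{v}
(1+v)(1+z)=1+Dv,\qquad\qquad \Lambda v=-vz .
\end{equation}

The Lyness invariant used in \cite{Mer} is special to $k=1$, so a different argument is needed. The difficulty is that the nonlinear damping on the stability boundary disappears as $pk^2\to\infty$. We first show that all solutions eventually have small amplitude (Lemmas \ref{typeI}--\ref{typeIII}). For large $k$ this rests on a one-sided slope estimate modelled on Oleinik's inequality for conservation laws \cite{Ole}. We then exclude small oscillations, uniformly in the parameters, by an exact identity for time averages (Lemmas \ref{identity} and \ref{small}). That step borrows the idea of a frequency-domain multiplier from Popov \cite{Pop}, and the idea of harmonic balance. A normal form calculation is deferred to Section \ref{app}.

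\section{Proofs}

Throughout, $k\ge2$. A {\it full solution} is a solution $(y_n)_{n\in\mathbb Z}$ of (\ref{y}) with
\[
0<\mu:=\inf y_n\le M:=\sup y_n<\infty .
\]
Pointwise limits of shifts of a full solution are full solutions. When estimating a supremum or infimum we may therefore assume that it is attained. The same remark applies to any bounded sequences satisfying shift-invariant equations.

\begin{lemma}\label{apriori}
Every positive solution is bounded above and away from $0$. If $q\le1$, the only full solution is $y\equiv1$. If $q>1$, every full solution satisfies
\[
M\le q^m(1+q/\lambda),\qquad \mu\ge e^{-M/\lambda},\qquad \mu M\ge1-s,
\]
and $\lambda\le1+M$ unless $y\equiv1$.
\end{lemma}
\begin{proof}
If $y_n>1$ and $y_n\ge y_{n-1}$, then (\ref{grad}) gives $y_{n-m}\le1$. Applying $y_j\le(1-s)/c+qy_{j-1}$ $m$ times bounds $y_n$ by a constant, which is at most $q^m(1+q/\lambda)$ if $q>1$. If $y_n<1$ and $y_n\le y_{n-1}$, then $y_{n-m}\ge1$. Hence $y_n\ge(a/(c+\sup y))^m$, which is at least $e^{-\sup y/\lambda}$ if $q>1$. This proves the first assertion and the first two inequalities.

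Evaluating (\ref{grad}) at a maximum and at a minimum gives
\[
M(\mu-s)\le1-s\le\mu(M-s).
\]
For $s>0$ this yields $\mu M\ge1-s$, and for $s<0$ it forces $M=\mu=1$. For $s=0$ equality holds, so the term preceding a maximum is again a maximum. Then $M$ is an equilibrium, and $M=\mu=1$.

Finally, let $q>1$ and $|v_0|=\sup|v|>0$. Then $v_0\nabla v_0\ge0$, so $v_0v_{-m}\le0$ by (\ref{grad}). Therefore $|v_0|\le m\sup|\nabla v|\le(1+M)|v_0|/\lambda$.
\end{proof}

A {\it filter} is a series $K=\sum K_jB^j$ with $\sum|K_j|<\infty$. Its symbol $K(t)$ is obtained by putting $B=e^{-it}$. Define
\[
\Gamma=1-B^m-D+2\lambda B,\qquad Q(t)=\re\big(\Gamma(t)\overline{\Lambda(t)}\big).
\]
Multiplying out gives
\begin{equation}\label{Q}
Q(t)=2\lambda\big[k(1+c)(1-\cos t)+\cos kt+1-s\big]-s(2-s).
\end{equation}

\begin{lemma}\label{linear}
Assume {\rm(S)}. Then $Q\ge0$. If $q>1$, then
\begin{equation}\label{bounds}
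s\le2\lambda,\qquad q\le3,\qquad M\le27(1+3/\lambda),\qquad s/\lambda\le\pi^2(1+c)/k .
\end{equation}
If $1+c\le4k/5$, there is $\theta\in(1/k,\pi/m)$ with $\sin k\theta=(1+c)\sin\theta$, and
\begin{equation}\label{coercive}
Q(t)\ge Q(\theta)+c_0\,a^2(t-\theta)^2,\qquad 0\le t\le\pi,
\end{equation}
where $c_0>0$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $P(X)=(1+c)X^m-aX^k+1$ and $X=e^{it}$. Then $\Lambda(t)=X^{-m}P(X)$ and $\Gamma(t)=X^{-m}\big(\frac2mXP'(X)-P(X)\big)$. Each root $X_j$ of $P$ lies in the closed unit disk, so $\re\big(X/(X-X_j)\big)\ge\frac12$ for $X\neq X_j$. Summing over the roots gives $Q\ge0$.

Let $q>1$. From $Q(0)=(2-s)(2\lambda-s)\ge0$ we get $m(1-1/q)=s/\lambda\le2$. Hence $q\le3$ and $q^m\le27$, and Lemma \ref{apriori} bounds $M$. The last inequality in (\ref{bounds}) follows from $Q(\pi/k)\ge0$.

On $(0,\pi/k)$ the function $U(t)=\sin kt/\sin t$ satisfies
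\[
(\log U)'=k\cot kt-\cot t\le-(k^2-1)t/3\le-k^2t/4,
\]
by the power series of the cotangent. Also $U(1/k)>4k/5$ and $U(\pi/m)=1$, so $\theta$ exists. We have
\begin{equation}\label{Qprime}
Q'(t)=2\lambda k\,\sin t\,\big(1+c-U(t)\big),
\end{equation}
together with $2\lambda k(1+c)\ge a^2$ and $|\log(U(t)/U(\theta))|\ge k|t-\theta|/8$. So on $[0,\pi/k]$ the derivative $Q'(t)$ has the sign of $t-\theta$, and its modulus is at least a constant times $a^2kt|t-\theta|$. Integration gives (\ref{coercive}) on this interval. For $\pi/k<t\le\pi$, use
\begin{equation}\label{tail}
Q(t)-Q(\pi/k)\ge a^2\big(\cos\tfrac\pi k-\cos t\big)\ge2a^2\sin^2\tfrac12\big(t-\tfrac\pi k\big).
\end{equation}
\end{proof}

\begin{lemma}\label{LAS}
If {\rm(S)} holds, then $\overline x$ is locally asymptotically stable.
\end{lemma}

Only the boundary of (S) requires an argument. It is given in Section \ref{app}.

The Main Theorem will be proved by contradiction, so we consider {\it sequences} of parameters $(k,p,q)$ satisfying $q>1$ and (S), with a full solution attached to each term. The index of the sequence is suppressed. Three types occur:
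\begin{itemize}
\item[(I)] $k$ is fixed, $\lambda\to0$ and $1/q\to A$;
\item[(II)] $k\to\infty$ and $\lambda\to0$;
\item[(III)] $k\to\infty$, $s\to1$ and $\lambda\to\lambda_\infty\in(0,\infty)$.
\end{itemize}
The symbols $O$, $o$ and $\lesssim$ refer to the sequence, and we pass to subsequences freely. The next three lemmas show that $\sup|v_n|\to0$. For types (I) and (II) it suffices to prove $\limsup M\le1$, because $s\to0$ and $\mu\ge(1-s)/M$.

\begin{lemma}\label{typeI}
For a sequence of type {\rm(I)}, $\sup|v_n|\to0$.
\end{lemma}
\begin{proof}
Put $\vartheta=\pi/m$. Dividing $Q(\vartheta)\ge0$ by $2a$ and taking the limit gives $A\ge\cos\vartheta>0$. We may assume $y_0=M$.

We first show that $aM\to0$. By (\ref{bounds}) the numbers $ay_n$ are uniformly bounded, so we may suppose that $ay_n\to\xi_n\ge0$ for every $n$. Equation (\ref{y}) gives $\xi_n\xi_{n-m}=0$. Using it twice to eliminate $y_{n-m}$ gives
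\[
\xi_n=\frac{(1+\xi_{n-1})\,\xi_{n-2m}}{1+\xi_{n-m-1}+A\,\xi_{n-2m}} .
\]
So the zeros of $\xi$ form a nonempty union of residue classes modulo $2m$. Suppose that $\xi$ vanishes on one class but not on the next. On the latter, $1/\xi_n\ge1/\xi_{n-2m}+A$, which is impossible as $n\to-\infty$. Hence $\xi\equiv0$ and $aM\to0$.

Now suppose that $1/M\to b<1$. By (\ref{v}),
\[
\frac{y_n}{y_{n-2m}}=\frac{1+(Dv)_n}{1+(Dv)_{n-m}}=1+\big(D(y-B^my)\big)_n+O(a^2M^2).
\]
For each $j$, interpolate linearly the values $y_{j+2ml}/M$ at the times $l\,aM$, $l\in\mathbb Z$. By the Arzel\`a--Ascoli theorem we obtain limits $u_j:\mathbb R\to[0,1]$, $j\in\mathbb Z/2m\mathbb Z$, with $u_0(0)=1$ and
\[
\dot u_j=u_j(g_{j-1}-Ag_j),\qquad g_j:=u_j-u_{j-m},\qquad u_ju_{j-m}=b^2 .
\]
Let $V=\sum_{j=1}^{2m}u_j=\sum_{j=1}^m(4b^2+g_j^2)^{1/2}$. Since $g_{j+m}=-g_j$, the Fourier expansion of $g$ contains only odd multiples of the frequency $\vartheta$. Therefore
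\[
\dot V=\sum_{j=1}^m(g_jg_{j-1}-Ag_j^2)\le(\cos\vartheta-A)\sum_{j=1}^mg_j^2\le0 .
\]
Take an orbit in the $\alpha$-limit set of $u$. On it $V$ is constant, with a value at least $V(0)>2mb$. Consequently $A=\cos\vartheta$ and $g_j=\rho\cos(j\vartheta-\varphi)$ on this orbit, where $\rho$ and $\varphi$ depend on time and $\rho$ is bounded away from $0$. The differential equation gives
\[
\dot g_j=\rho\sin\vartheta\,(4b^2+g_j^2)^{1/2}\sin(j\vartheta-\varphi).
\]
Multiplying by $\sin(j\vartheta-\varphi)$ and summing, we get
\[
\frac m2\,\dot\varphi=\sin\vartheta\sum_{j=1}^m(4b^2+g_j^2)^{1/2}\sin^2(j\vartheta-\varphi).
\]
As $m\ge3$, the right side has a positive lower bound. So $\varphi\equiv\pi/2\pmod{2\pi}$ at some time. At that time the relation $\dot g_1+\dot g_{-1}=2\cos\vartheta\,\dot g_0$ reads $(4b^2+\rho^2\sin^2\vartheta)^{1/2}=2b$, which is false.
\end{proof}

\begin{lemma}\label{typeII}
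For a sequence of type {\rm(II)}, $\sup|v_n|\to0$.
\end{lemma}
\begin{proof}
Since $c\le\lambda m$, (\ref{bounds}) gives $s/\lambda\to0$ and $\lambda M=O(1)$. Hence $\eta:=sM\to0$. Suppose that $M\ge M_0>1$. Fix $\delta\in(0,\frac1{10})$ so small that
\[
\gamma:=1-(1-3\delta)^{-3}M_0^{-2}>0,
\]
and put
\[
L=(1-\delta)M,\qquad\rho=\frac{\gamma\delta}{20},\qquad J=\frac6{\gamma\rho},\qquad T=\Big\lceil\frac J{\lambda M}\Big\rceil .
\]
Note that $T\eta\to0$.

\medskip
{\it Step 1: comparison.} For a bounded sequence $f$ with $\inf f>s$, let $\mathcal Ff$ be the unique bounded solution $u$ of $u_n(c+f_n)=1-s+au_{n-1}$, namely
\[
(\mathcal Ff)_n=(1-s)\sum_{j\ge0}a^j\prod_{i=0}^j(c+f_{n-i})^{-1}.
\]
The map $\mathcal F$ reverses order and commutes with $B$. It sends a constant $r$ to the constant $\iota(r)=(1-s)/(r-s)$, and
\begin{equation}\label{iota}
\iota(r)=r^{-1}(1+O(\eta))\qquad\text{for }r\ge1/(2M).
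\end{equation}
As $\mu\ge1/(2M)>s$, we have $\mathcal Fy=B^{-m}y$. Let $u^0=\max(y,L)$ and $u^{j+1}=\mathcal F^2u^j$. Then
\begin{equation}\label{compare}
y_{n+2mT}\le u^T_n\qquad\text{for all }n .
\end{equation}
Fix $j<T$ and write $u=u^j$, $\xi=1/\mathcal Fu$ and $u'=u^{j+1}$. By (\ref{iota}) and $T\eta\to0$, these three sequences take values in $[(1-o(1))L,(1+o(1))M]$, uniformly in $j$. In particular they exceed $\ell:=(1-2\delta)M$. The definition of $\mathcal F$ gives
\begin{equation}\label{two}
u_n=s+(1-s)\xi_n+a\frac{\nabla\xi_n}{\xi_{n-1}},\qquad\qquad
\frac{\xi_n}{1-s\xi_n}=\frac{u'_n}{1-s-a\nabla u'_n},
\end{equation}
where all denominators are positive.

\medskip
{\it Step 2: $u^T$ can only rise slowly.} Let $\omega,\omega_1,\omega'\ge0$ be the suprema of $\nabla u,\nabla\xi,\nabla u'$. The first equation in (\ref{two}) shows that $a\omega_1\le(\delta+o(1))M^2\le2\delta\ell^2$. Taking its difference at an index where $\nabla\xi_n=\omega_1$ gives
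\[
\omega\ge(1-s)\omega_1+a\omega_1\Big(\frac1{\xi_{n-1}}-\frac1{\xi_{n-2}}\Big)
\ge(1-s)\omega_1-\frac{a\omega_1^2}{\ell^2}\ge(1-3\delta)\omega_1 .
\]
Taking the difference of the second equation at an index where $\nabla u'_n=\omega'$ gives
\[
\frac{\omega_1}{(1-2\eta)^2}\ge\frac{\omega'}{1-s-a\omega'} .
\]
If one of these suprema is zero, so are all later ones. Otherwise we obtain
\[
\frac1{\omega_1}\ge\frac{1-s}\omega-\frac a{(1-3\delta)\ell^2}\ge\frac{1-s}\omega-(1-\gamma)a,
\qquad
\frac1{\omega'}\ge\frac{(1-2\eta)^2}{\omega_1}+a .
\]
Thus $1/\omega'\ge(1-5\eta)/\omega+\gamma a$. After $T$ steps,
\begin{equation}\label{slope}
\sup\nabla u^T\le\frac2{\gamma aT}\le\frac{\rho M}{3m}.
\end{equation}

{\it Step 3: the averages of $u^T$ stay below $M$.} Let $J'$ be a large fixed integer, and let $\langle\cdot\rangle$ denote the average over any interval of length $J'm$. By (\ref{grad}),
\[
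\langle y\,B^my\rangle\le1+\eta+\lambda M/J' .
\]
Since $L^{-2}\le1-\gamma$, the proportion of indices in the interval with both $y_n>L$ and $y_{n-m}>L$ is at most $1-\gamma/2$ when $J'$ is large. The proportion with $y_n\le L$ is then at least $\gamma/4-1/J'\ge\gamma/5$. Hence $\langle u^0\rangle\le(1-4\rho)M$.

Apply $r\ge\log(1+r)$ and $1/(1-r)\ge1+r$ in (\ref{two}), together with $u'\nabla u'\ge\frac12\nabla(u'^2)$. This gives
\[
u\ge(1-s)\xi+a\nabla\log\xi,\qquad\qquad \frac\xi{1-2\eta}\ge u'+\frac a2\nabla(u'^2).
\]
The differences telescope, so $\langle u'\rangle\le\langle u\rangle+O(\eta M+\lambda M^2/J')$, with a constant independent of $J'$. Now $T\eta\to0$ and $T\lambda M=O(1)$. We may therefore fix $J'$ so large that $\langle u^T\rangle\le(1-3\rho)M$.

\medskip
{\it Step 4: conclusion.} Put $M_1=(1-2\rho)M>1$. By Step 3, (\ref{slope}) and (\ref{compare}), every interval of length $J'm$ contains an index $n$ such that $y\le M_1$ on $[n,n+3m]$. On $[n+m,n+3m]$ we then have
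\[
y_j\ge\frac{1-s+ay_{j-1}}{c+M_1}.
\]
This affine map has fixed point $\iota(M_1)$, and the $m$-th power of its slope is at most $(1+(1-s)/a)^{-m}\le2\lambda$. So $y\ge(1-2\lambda)\iota(M_1)$ on $[n+2m,n+3m]$. We have found a block of $m$ consecutive terms in $[1/M_2,M_2]$, where $M_2=(1+o(1))M_1$.

By (\ref{y}), each $y_j$ is a convex combination of $y_{j-1}$ and $\iota(y_{j-m})$. By (\ref{iota}), passing to the next block of $m$ terms multiplies $M_2$ by at most $1+O(\eta)$. Every index lies at most $J'+4$ blocks after a block of the kind just found. Hence $M\le(1+o(1))(1-2\rho)M$, a contradiction.
\end{proof}

For type (III) we use the following known result: {\it if $0<\alpha\le\pi/2$, the zero solution of Wright's equation $Y'(\tau)=-\alpha(1+Y(\tau))Y(\tau-1)$ is stable and attracts all solutions with $Y>-1$.} Attractivity is the main theorem of \cite{BJ}. Stability follows from linearization if $\alpha<\pi/2$, and from the sign of the cubic Hopf coefficient \cite{CM} if $\alpha=\pi/2$.

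\begin{lemma}\label{typeIII}
For a sequence of type {\rm(III)}, $\lambda_\infty\ge2/\pi$ and $\sup|v_n|\to0$.
\end{lemma}
\begin{proof}
We have $(1+c)/k\to\lambda_\infty$. By (\ref{Q}), locally uniformly in $\tau$,
\begin{equation}\label{Qlimit}
Q(\tau/k)\to\lambda_\infty^2\tau^2+2\lambda_\infty\cos\tau-1 .
\end{equation}
Taking $\tau=\pi/2$ gives $\lambda_\infty\ge2/\pi$. Assume that $|v_0|=\sup|v|$, and interpolate $Y(n/m)=v_n$ linearly. By Lemma \ref{apriori} and (\ref{bounds}), $M$ and $1/\mu$ are bounded. By (\ref{grad}), a subsequence of the interpolants converges to a solution on $\mathbb R$ of Wright's equation with $\alpha=1/\lambda_\infty$. This solution lies in a compact invariant subset of $\{Y>-1\}$. A stable and globally attracting equilibrium attracts compact sets uniformly, so the limit is zero.
\end{proof}

It remains to exclude small oscillations. Fix a Banach limit $\E$, that is, a positive, normalized, shift-invariant linear functional on bounded two-sided sequences. Write $\|f\|_r=(\E|f|^r)^{1/r}$, $\|f\|=\|f\|_2$ and $\|f\|_\infty=\sup|f_n|$. By Herglotz' theorem, each bounded $f$ has a positive spectral measure $\nu_f$ on $(-\pi,\pi]$ with
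\[
\E\big[K_1f\cdot\overline{K_2f}\big]=\int K_1(t)\overline{K_2(t)}\,d\nu_f(t)
\]
for all filters $K_1,K_2$. Put $G=1-B^m$ and $H=D/\lambda=s/\lambda-m\nabla$, and define
\[
\mathcal T(f,u,u')=\E\big[-3\,Gf\cdot Hu\cdot Hu'+B^mf\cdot(H-2B)Gu\cdot HGu'\big].
\]
The point of the next identity is that its right side stays bounded as $\lambda\to0$, although the left side carries the factor $\lambda^{-2}$.

\begin{lemma}\label{identity}
For a full solution, let $g=Gv$ and $\psi=v/(1+v)$. Then
\begin{equation}\label{id}
\mathcal E:=\lambda^{-2}\int Q\,d\nu_g=\mathcal T(\psi,v,v).
\end{equation}
\end{lemma}
\begin{proof}
Since $\Gamma=G-\lambda(H-2B)$,
\[
\int Q\,d\nu_g=\E[Gg\cdot\Lambda g]-\lambda\,\E[(H-2B)g\cdot\Lambda g].
\]
Applying $G$ to the first equation in (\ref{v}) gives $(1+z)(1+B^m)g=Dg$. Hence $\Lambda g=-B^m\psi\cdot Dg$, which produces the second term of $\mathcal T$.

For the first term, use $\Lambda g=-G(vz)$ and
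\[
(1-B^{-m})G^2=3G+B^{2m}-B^{-m}.
\]
The sequences $vz\,B^{2m}v$ and $vz\,B^{-m}v$ are shifts of each other, so $\E[Gg\cdot\Lambda g]=-3\E[vz\,g]$. Next, $vz=Dv-(v+z)$ and $\E[(v+z)g]=0$, so $\E[vz\,g]=\E[g\,Dv]$. Finally, $g/(1+Dv)=G\psi$ by (\ref{v}), and therefore
\[
g\,Dv=g-G\psi+G\psi\,(Dv)^2 .
\]
Both $g$ and $G\psi$ have mean zero. Thus $\E[Gg\cdot\Lambda g]=-3\E[G\psi\,(Dv)^2]$.
\end{proof}

Given a frequency $\theta$, we use the notation $W=e^{-im\theta}$ and
\begin{equation}\label{coeff}
d_0=-\frac{W+\overline W}{\Lambda(0)},\qquad d_2=-\frac W{\Lambda(2\theta)},\qquad N=d_0(1+W)+d_2(W^2+\overline W).
\end{equation}

\begin{lemma}\label{small}
Every sequence of type {\rm(I)}, {\rm(II)} or {\rm(III)} has a term for which $\E[v^2]=0$.
\end{lemma}
\begin{proof}
By Lemmas \ref{typeI}--\ref{typeIII}, $\epsilon:=\|v\|_\infty\to0$. Let $\|f\|_*=\|f\|+m\|\nabla f\|$, so that $\|f\|_*^2$ is comparable to $\int(1+m^2t^2)\,d\nu_f$. Since $0<s\le2\lambda$,
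\begin{equation}\label{Tbound}
|\mathcal T(f,u,u')|\lesssim\|f\|_\infty\|u\|_*\|u'\|_* .
\end{equation}
Moreover, by (\ref{v}),
\begin{equation}\label{recover}
(2-D)v=g-vz,\qquad\text{and}\qquad|2-D(t)|\ge2-s\ge1 .
\end{equation}

{\it Step 1: away from the stability boundary.} Suppose that
\begin{equation}\label{far}
\lambda^{-2}Q(t)\gtrsim1+m^2t^2,\qquad|t|\le\pi .
\end{equation}
From (\ref{recover}) and $\|vz\|_*\lesssim\epsilon\|v\|_*$ we get $\|v\|_*\lesssim\|g\|_*$. Then (\ref{id}) and (\ref{Tbound}) give $\|v\|_*^2\lesssim\mathcal E\lesssim\epsilon\|v\|_*^2$, so eventually $\|v\|=0$.

For type (III) with $\lambda_\infty>2/\pi$, the limit in (\ref{Qlimit}) is strictly positive, because $2\cos\tau\ge\frac\pi2-\frac2\pi\tau^2$. For large $k|t|$ the first term of (\ref{Q}) dominates. So (\ref{far}) holds in this case. In all other cases $1+c\le4k/5$ eventually, and we let $\theta$ be as in Lemma \ref{linear}. By (\ref{coercive}), either (\ref{far}) holds along a subsequence or $Q(\theta)=o(\lambda^2)$. We assume the latter from now on.

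The equation for $\theta$ gives $m\theta\to\pi$ for types (I) and (II), and $m\theta\to\pi/2$ for type (III). It also says that $e^{i\theta}\Lambda(\theta)$ is real. Hence $Q(\theta)$ is the product of $e^{i\theta}\Lambda(\theta)$ and
\[
\re\big(e^{i\theta}\Gamma(\theta)\big)=1-s-(1+c)(1-\cos\theta)-\cos k\theta+2\lambda .
\]
For the three types this factor tends to $2\cos(\pi/m)$, $2$ and $4/\pi$. Therefore
\begin{equation}\label{near}
\Lambda(\theta)=o(\lambda^2).
\end{equation}
The triple $(W,\Lambda(0),\Lambda(2\theta))$ tends to $(-1,2,2)$ for types (I) and (II), and to $(-i,1,2i-1)$ for type (III). In particular, $d_0$ and $d_2$ are bounded.

\medskip
{\it Step 2: the principal oscillation.} Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac1{20},\frac1{20}]$ and is supported in $[-\frac1{10},\frac1{10}]$. Let $\Pi$ be the filter with symbol $\phi(t/\theta-1)$. Its coefficients have uniformly bounded $\ell^1$ norm. Put
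\[
\zeta=\Pi v,\qquad w=\zeta+\overline\zeta,\qquad h=v-w,\qquad Z=\E|\zeta|^4,\qquad R^2=\mathcal E+Z .
\]
Then $\zeta$, $w$ and $h$ are uniformly $O(\epsilon)$.

Call a filter {\it tame} if it is a polynomial in $B$, $B^m$ and $m\nabla$ with bounded degree and bounded coefficients. The filters $G$, $H$, $\Lambda$ and $\Gamma$ are tame. A tame $K$ satisfies $|K(t)|\lesssim1$ and $|K'(t)|\lesssim m$ for $|t|\le3\theta$. By Bernstein's inequality, $\|K\zeta\|_r\lesssim\|\zeta\|_r$ for $r=4,\infty$.

We need two standard facts about the spectrum of a bounded sequence, that is, the support of its Fourier transform. The spectrum of a product lies in the sum of the spectra, and $\E f=0$ if $0$ is not in the spectrum of $f$. The spectrum of $\zeta$ lies in $[0.9\,\theta,1.1\,\theta]$, and $\theta<\pi/3$. Hence a product of three filtered copies of $\zeta$ or $\overline\zeta$ has mean zero. So does a product of four, unless it has two factors of each kind.

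Since $m\|\nabla w\|_\infty\lesssim\epsilon$, the product rule gives
\[
\|vz-wB^mw\|_*\lesssim\epsilon\|h\|_*,\qquad\qquad\|wB^mw\|_*\lesssim\sqrt Z .
\]
The filter taking $v$ to $h$ has a symbol with values in $[0,1]$, and (\ref{far}) holds on its support by (\ref{coercive}). Applying this filter to (\ref{recover}) gives $\|h\|_*\lesssim\sqrt{\mathcal E}+\sqrt Z+\epsilon\|h\|_*$. Hence
\begin{equation}\label{h}
\|h\|_*\lesssim R,\qquad\qquad\|vz-wB^mw\|\lesssim\epsilon R .
\end{equation}

On the spectrum of $\zeta$ we have $0.9\le mt\le1.1\pi$, so $|G(t)|\gtrsim1$ there. For tame $K$, (\ref{coercive}) then gives
\begin{equation}\label{mono}
\|K\zeta-K(\theta)\zeta\|^2\lesssim\int_0^\pi m^2(t-\theta)^2\,d\nu_g\lesssim R^2 .
\end{equation}
Taking $K=m(B-e^{-i\theta})$ shows that $m(B-e^{-2i\theta})\zeta^2$ and $m\nabla|\zeta|^2$ have norm $O(\epsilon R)$. The spectra of $\zeta^2$ and $|\zeta|^2$ lie in $[-3\theta,3\theta]$. Consequently, if $K$ is tame or is the adjoint of a tame filter,
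\begin{equation}\label{mono2}
\|K\zeta^2-K(2\theta)\zeta^2\|+\big\|K|\zeta|^2-K(0)|\zeta|^2\big\|\lesssim\epsilon R .
\end{equation}

{\it Step 3: evaluation of averages.} Write $\simeq$ for equality up to $O(\epsilon R^2)$. By (\ref{h})--(\ref{mono2}) and the vanishing of triple products,
\[
\Lambda(2\theta)\,\E[h\overline\zeta^2]\simeq\E[\Lambda h\cdot\overline\zeta^2]=\E[\Lambda v\cdot\overline\zeta^2]
=-\E[vz\,\overline\zeta^2]\simeq-\E[wB^mw\cdot\overline\zeta^2]\simeq-WZ .
\]
Thus $\E[h\overline\zeta^2]\simeq d_2Z$. In the same way, $\E[h|\zeta|^2]\simeq d_0Z$.

Now consider a mean of the form $\E[K_1h\cdot K_2w\cdot K_3w]$ or $\E[K_1(w^2)\cdot K_2w\cdot K_3w]$, with $K_1,K_2,K_3$ tame. Expand $w=\zeta+\overline\zeta$, remove $K_2$ and $K_3$ by (\ref{mono}), and then remove $K_1$ by (\ref{mono2}). Up to $O(\epsilon R^2)$, each resulting term equals $Z$ times its value for the {\it model}
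\begin{equation}\label{model}
\zeta_n=e^{i\varphi},\qquad h_n=d_0+2\re(d_2e^{2i\varphi}),\qquad\varphi=n\theta .
\end{equation}

We apply this to (\ref{id}). By (\ref{h}), $\psi=w+h-w^2+f$ with $\|f\|\lesssim\epsilon R$, and $\|\psi-w\|\lesssim R$. By H\"older's inequality, each of
\[
\mathcal T(\psi,h,h),\qquad\mathcal T(\psi-w,h,w),\qquad\mathcal T(\psi-w,w,h),\qquad\mathcal T(f,w,w)
\]
is $O(\epsilon R^2)$. Also $\mathcal T(w,w,w)=0$. Therefore
\begin{equation}\label{beta}
\mathcal E\simeq\mathcal T(h-w^2,w,w)+\mathcal T(w,h,w)+\mathcal T(w,w,h)\simeq\beta Z,
\end{equation}
where $\beta=O(1)$ is the value of the middle expression for the model (\ref{model}). In particular $R^2\lesssim Z$. It remains to prove that $Z=0$, since then $\|w\|=\|h\|=0$.

\medskip
{\it Step 4: types {\rm(I)} and {\rm(II)}.} Put $\chi=m\sin\theta$, which is bounded above and away from $0$. Then $\im H(\theta)=-\chi$ and $\im H(2\theta)=-2\chi\cos\theta$. By (\ref{near}),
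\[
|1-\lambda H(\theta)|=|\Lambda(\theta)-W|=1+o(\lambda^2),
\]
so $\re H(\theta)\to0$. Also $W\to-1$, $d_0\to1$ and $d_2\to\frac12$. Up to $o(1)$, the model therefore has
\[
w=2\cos\varphi,\qquad Hw=2\chi\sin\varphi,\qquad h=\tfrac12w^2,\qquad Gw=2w,\qquad Gh=0,
\]
and the coefficient of $\sin2\varphi$ in $Hh$ is $2\chi\cos\theta$. Averaging over $\varphi$ gives, up to $o(1)$,
\begin{align*}
\mathcal T(h-w^2,w,w)&=-2\,\E[w^2(Hw-2Bw)Hw]=-4\chi^2+8\chi\sin\theta,\\
\mathcal T(w,h,w)=\mathcal T(w,w,h)&=-6\,\E[w\,Hw\,Hh]=-12\chi^2\cos\theta .
\end{align*}
Hence
\[
\beta=-4\chi^2\Big(1-\frac2m+6\cos\theta\Big)+o(1),
\]
which is negative and bounded away from $0$. Now (\ref{beta}) gives $0\le\mathcal E\le(\beta+O(\epsilon))Z$, so eventually $Z=0$.

\medskip
{\it Step 5: type {\rm(III)}.} Substitute $v=w+h$ in $vz$ and use Step 3 once more:
\[
0\le\int Q(t)\Pi(t)\,d\nu_v=\re\E\big[\Lambda v\cdot\overline{\Gamma\zeta}\big]=-\re\E\big[vz\cdot\overline{\Gamma\zeta}\big]\simeq-\re\big(N\overline{\Gamma(\theta)}\big)Z .
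\]
Here $d_0\to0$, $d_2\to(2-i)/5$, $N\to(3i-1)/5$ and $\Gamma(\theta)\to4/\pi+2i$. So $\re(N\overline{\Gamma(\theta)})\to(6-4/\pi)/5>0$. Since $R^2\lesssim Z$, again $Z=0$ eventually.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
Suppose that (S) fails. Every orbit converging to the equilibrium eventually lies in a local center-stable manifold of positive codimension \cite[Theorem III.7]{Shub}. The map associated with (E) is a local diffeomorphism, so the initial conditions of such orbits form a null set. Hence $\overline x$ is not a global attractor.

If (S) holds, $\overline x$ is locally asymptotically stable by Lemma \ref{LAS}. Suppose that no constant $C$ has the stated property. Then there is a sequence of parameters satisfying (S), each with a solution that does not converge to $\overline x$, such that either $pk^2\to\infty$, or $k\to\infty$ and $pk^2\to0$.

By Lemma \ref{apriori}, each of these solutions has a full solution $y$ as a limit of forward shifts. We claim that $\E[v^2]>0$. Otherwise the sequence $v_n^2+\cdots+v_{n-k}^2$ would have mean zero, hence infimum zero. The original orbit would then come arbitrarily close to the equilibrium, and would converge by Lemma \ref{LAS}. In particular $y\not\equiv1$, so Lemma \ref{apriori} gives $q>1$ and $\lambda\le1+M$.

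If $pk^2\to\infty$, then $\overline x\ge\sqrt p$ and (\ref{bounds}) give $\lambda\le3/(m\sqrt p)\to0$. So a subsequence has type (I) or (II).

If $k\to\infty$ and $pk^2\to0$, then $\lambda\le28+81/\lambda$ shows that $\lambda$ is bounded. Hence $1-s=pm^2\lambda^2/q^2\to0$. Since $\lambda\ge s/2$, a subsequence has type (III).

In both cases Lemma \ref{small} contradicts $\E[v^2]>0$.
\hfill$\Box$

\section{Appendix: Stability on the Boundary}\label{app}

We prove Lemma \ref{LAS}. Assume (S), and suppose that $P$ has a root $e^{i\theta}$ with $0\le\theta\le\pi$. Since $\Lambda(0)=2-s>0$, we have $\theta\ne0$. The function $Q\ge0$ vanishes at $\theta$. By (\ref{tail}) and (\ref{Qprime}), $\theta$ is the unique solution of $U(\theta)=1+c$ in $(0,\pi/k]$. Hence $1+c<k$ and $\theta<\pi/m\le\pi/3$. The roots $e^{\pm i\theta}$ are simple because $ka<m(1+c)$, and all other roots lie inside the unit circle. Furthermore
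\[
\frac{\sin m\theta}{\sin\theta}=a\le1+c=\frac{\sin k\theta}{\sin\theta},
\]
which gives $\theta\ge\pi/(2k+1)$.

There is no strong resonance. The map on the center manifold therefore has the normal form $\zeta\mapsto e^{i\theta}\zeta(1+\kappa|\zeta|^2)+O(|\zeta|^4)$, and the equilibrium is asymptotically stable if $\re\kappa<0$ \cite[Chapters 4 and 5]{Kuz}. Substitute
\[
v=\zeta+\overline\zeta+d_0|\zeta|^2+2\re(d_2\zeta^2)+O(|\zeta|^3)
\]
into $\Lambda v=-vz$. The quadratic terms give the values of $d_0$ and $d_2$ in (\ref{coeff}). The coefficient of $\zeta|\zeta|^2$ gives
\[
-N=\kappa\,(ae^{-i\theta}-mW)=\kappa\,(1+c-kW).
\]
So we must show that $\re\big(N(1+c-k\overline W)\big)>0$.

Put $\sigma=2\cos(m\theta/2)$ and $\delta=(k-1)\theta/2$. Then $0<\sigma<\sqrt2$ and $\pi/10\le\delta<\pi/2$. With $\omega=e^{-i\theta}$, expansion shows that
\[
\Lambda(2\theta)+\Lambda(0)(W+\omega+\omega W)=(1+\omega+W)\Lambda(\theta)+\omega W\,\overline{\Lambda(\theta)}=0 .
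\]
Thus $\Lambda(2\theta)=-\Lambda(0)W(1+\sigma e^{i\delta})$. Using $W+\overline W=\sigma^2-2$ and $W^2+\overline W=(1+W)(\sigma^2-3)$, we find
\[
N=\frac{1+W}{\Lambda(0)}\Big(2-\sigma^2-\frac{3-\sigma^2}{1+\sigma e^{i\delta}}\Big).
\]
Also $(1+W)(1+c-k\overline W)=\frac12(1+c-k)\sigma^2-i(1+c+k)\sin m\theta$. It follows that $\Lambda(0)\,|1+\sigma e^{i\delta}|^2\re\big(N(1+c-k\overline W)\big)$ equals
\[
\tfrac12(k-1-c)\,\sigma^2(\sigma^2-1)(\sigma^2-1+\sigma\cos\delta)+(k+1+c)(3-\sigma^2)\,\sigma\sin m\theta\,\sin\delta .
\]
The second term is positive, and the first is nonnegative if $\sigma\ge1$. If $\sigma<1$, the first term is at least $-k\sigma^4/8$. In that case $\sin m\theta\ge\sigma/\sqrt2$ shows that the second is at least $\sqrt2\sin(\pi/10)\,k\sigma^2>0.4\,k\sigma^2$. The sum is positive in both cases, so $\re\kappa<0$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BCKN} B. B\'anhelyi, T. Csendes, T. Krisztin and A. Neumaier, Global attractivity of the zero solution for Wright's equation, {\it SIAM J. Appl. Dyn. Syst.} 13 (2014), 537--563.

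\bibitem{BJ} J. B. van den Berg and J. Jaquette, A proof of Wright's conjecture, {\it J. Differential Equations} 264 (2018), 7412--7462.

\bibitem{CL} E. Camouzis and G. Ladas, {\it Dynamics of Third-Order Rational Difference Equations with Open Problems and Conjectures}, Chapman \& Hall/CRC, 2008.

\bibitem{CM} S.-N. Chow and J. Mallet-Paret, Integral averaging and bifurcation, {\it J. Differential Equations} 26 (1977), 112--159.

\bibitem{GJL} \'A. Garab, V. Jim\'enez L\'opez and E. Liz, Global asymptotic stability of a generalization of the Pielou difference equation, {\it Mediterr. J. Math.} 16 (2019), article 93.

\bibitem{JHL} X.-M. Jia, L.-X. Hu and W.-T. Li, Dynamics of a rational difference equation, {\it Adv. Difference Equ.} (2010), article 970720.

\bibitem{JP} V. Jim\'enez L\'opez and E. Parre\~no, L.A.S. and negative Schwarzian derivative do not imply G.A.S. in Clark's equation, {\it J. Dynam. Differential Equations} 28 (2016), 339--374.

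\bibitem{KoL} V. L. Koci\'c and G. Ladas, {\it Global Behavior of Nonlinear Difference Equations of Higher Order with Applications}, Kluwer, 1993.

\bibitem{KLR} V. L. Koci\'c, G. Ladas and I. W. Rodrigues, On rational recursive sequences, {\it J. Math. Anal. Appl.} 173 (1993), 127--157.

\bibitem{Kur} S. A. Kuruklis, The asymptotic stability of $x_{n+1}-ax_n+bx_{n-k}=0$, {\it J. Math. Anal. Appl.} 188 (1994), 719--731.

\bibitem{KuL} S. A. Kuruklis and G. Ladas, Oscillations and global attractivity in a discrete delay logistic model, {\it Quart. Appl. Math.} 50 (1992), 227--233.

\bibitem{Kuz} Yu. A. Kuznetsov, {\it Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.

\bibitem{Mer} O. Merino, Global attractivity of the equilibrium of a difference equation: an elementary proof assisted by computer algebra system, arXiv:0812.3398.

\bibitem{Ole} O. A. Oleinik, Discontinuous solutions of non-linear differential equations, {\it Uspekhi Mat. Nauk} 12 (1957), no. 3, 3--73.

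\bibitem{Pop} V. M. Popov, {\it Hyperstability of Control Systems}, Springer, 1973.

\bibitem{Shub} M. Shub, {\it Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{TT} V. Tkachenko and S. Trofimchuk, Global stability in difference equations satisfying the generalized Yorke condition, {\it J. Math. Anal. Appl.} 303 (2005), 173--187.

\end{thebibliography}

\end{document}
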